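\documentclass[11pt,twoside]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{thm}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem*{thmA}{Theorem \ref{main}}
\newtheorem*{thmB}{Theorem \ref{hierarchy}}
\newtheorem*{corC}{Corollary \ref{bg}}
\newtheorem*{corD}{Corollary \ref{abelian}}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{example}[lemma]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\gen}[1]{\langle #1\rangle}

\begin{document}

\title[Strong aperiodicity of groups with cyclic hierarchies]{Strong aperiodicity of groups with cyclic hierarchies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a combination theorem for strongly aperiodic subshifts of finite type on graphs of groups, extending a result of N.~Aubrun, N.~Bitar and S.~Huriot-Tattegrain on generalized Baumslag--Solitar groups. We use it to construct such subshifts on every non-cyclic group obtained from $\Z$ by repeated splittings over infinite cyclic subgroups, including the Baumslag--Gersten group. We also construct them on all one-ended graphs of finitely generated free abelian groups and on Higman's group.
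\end{abstract}

\maketitle

\section{Introduction}

Recall that a subshift of finite type (SFT) on a finitely generated group $G$ is a nonempty set of colourings of $G$, by finitely many symbols, that is defined by a local rule. It is strongly aperiodic if none of its colourings is invariant under a nontrivial left translation. The first example was built on $\Z^2$ by Berger \cite{be}, in his work on the domino problem. The existence of such subshifts is tied to both the geometry and the algorithmic properties of the group. Cohen proved that there are none if $G$ has more than one end \cite{co}, and Jeandel proved that a finitely presented group admitting one has solvable word problem \cite{j1}. It has been conjectured that these are the only obstructions (see \cite[Conjecture 1]{abh}).

The conjecture is known for polycyclic groups \cite{j2}, hyperbolic groups \cite{cgr}, semidirect products $\Z^2\rtimes H$ \cite{bs} and self-simulable groups \cite{bss}. The result closest to ours is due to Aubrun, Bitar and Huriot-Tattegrain \cite{abh}. They showed that every non-cyclic generalized Baumslag--Solitar group, that is, every non-cyclic fundamental group of a finite graph of infinite cyclic groups, has a strongly aperiodic SFT (see also \cite{em} for the solvable case). The Bass--Serre tree of such a group is locally finite and its edge stabilizers are all commensurable. Both features can be lost after one more cyclic splitting. The basic example is the Baumslag--Gersten group
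$$BG=\gen{a,t \mid (tat^{-1})\,a\,(tat^{-1})^{-1}=a^2}$$
of \cite{ba}, which is an HNN extension of $BS(1,2)$. It is one-ended and has solvable word problem, but to our knowledge the conjecture was open for it.

Our main result is a combination theorem that requires neither feature. It involves two notions. A subgroup is \emph{pointable} if local rules can mark one of its cosets while preventing a second one from being marked. A group is \emph{admissible} if it has a strongly aperiodic SFT and, in addition, local rules can store a real number that can be read along the cosets of any prescribed cyclic subgroups (see Definitions \ref{defpointer} and \ref{defgauge}).

\begin{thmA}
Let $G$ be the fundamental group of a finite connected graph of groups. Suppose that each vertex group is infinite cyclic or admissible, and that each edge group is nontrivial and pointable in the adjacent vertex groups. Then $G$ is infinite cyclic or admissible. In particular, if $G$ is not cyclic, it has a strongly aperiodic SFT.
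\end{thmA}

Since admissibility is also the conclusion, the theorem can be iterated. This is how we obtain our main application. Let $\mathcal H$ be the smallest class of groups that contains $\Z$ and is closed under amalgamated products and HNN extensions over infinite cyclic subgroups.

\begin{thmB}
Every non-cyclic group in $\mathcal H$ has a strongly aperiodic SFT.
\end{thmB}

\begin{corC}
The Baumslag--Gersten group has a strongly aperiodic SFT.
\end{corC}

The same argument covers an infinite family of one-relator groups (Example \ref{onerelator}). It does not settle the conjecture for all one-relator groups, because we do not allow free vertex groups of rank at least two. For graphs of free abelian groups we get a complete answer.

\begin{corD}
Let $G\neq 1$ be the fundamental group of a finite connected graph of finitely generated free abelian groups. Then $G$ has a strongly aperiodic SFT if and only if it is one-ended.
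\end{corD}

Finally, in Theorem \ref{higman} we apply Theorem \ref{main} with a nonabelian free edge group and obtain a strongly aperiodic SFT on Higman's group.

\section{Main results}

The constructions of this section rely on two known ideas. The first is Kari's method of storing a real number as the mean of a sequence and transforming it with bounded carries \cite{ka}, which was carried over to Baumslag--Solitar groups in \cite{ak}. The second is the use of local rules to direct the edges of a tree, as in \cite{abh}.

All groups are finitely generated. A \emph{configuration} is a map $x\colon G\to A$ into a finite set, and $G$ acts on configurations by $(g\cdot x)(h)=x(g^{-1}h)$. A \emph{period} of $x$ is an element $g\neq 1$ with $g\cdot x=x$. A function $u$ on $G$ \emph{depends locally} on $x$ if there is a finite set $D\subset G$ such that $u(g)$ is a fixed function of $(x(gd))_{d\in D}$. A \emph{local rule} is a restriction on these tuples, imposed at every $g$, and an SFT is the set of solutions of finitely many local rules, provided that it is nonempty. When $A$ is a product, we call its coordinates \emph{layers}. Note that being constant on the left cosets of a finitely generated subgroup is a local rule.

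Let $X$ be an SFT on a subgroup $H\leq G$. The same rules define an SFT $X^G$ on $G$, whose configurations are obtained by placing a configuration of $X$ on each left coset of $H$, independently. If $X$ is strongly aperiodic, then no conjugate of an element of $H$ is a period of a configuration $x\in X^G$. Indeed, if $ghg^{-1}$ fixes $x$, then $h$ fixes the restriction of $g^{-1}\cdot x$ to $H$.

\begin{definition}\label{defpointer}
A \emph{pointer} for a subgroup $K\leq G$ is an SFT on $G$ in which a set of \emph{marked} elements depends locally on the configuration, with the following properties. The marked set is always empty or a left coset of $K$, and both $\emptyset$ and $K$ occur as marked sets. We say that $K$ is \emph{pointable} in $G$ if it has a pointer.
\end{definition}

By translation, every left coset of $K$ occurs. For $K=1$ this is essentially the special symbol property of Dahmani and Yaman \cite{dy}.

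Let $c\in G$ have infinite order. A \emph{$c$-line} is a coset $g\gen c$, and an \emph{interval} of length $n$ in it is a set $\{gc^j,\dots,gc^{j+n-1}\}$. A function $u\colon G\to\R$ has \emph{mean} $\theta$ on a line if its averages over intervals of length $n$ tend to $\theta$ as $n\to\infty$, uniformly in the position of the interval. It is \emph{$B$-balanced of slope $\theta$} on the line if its sum over every interval of length $n$ differs from $n\theta$ by at most $B$.

\begin{definition}\label{defgauge}
Let $G$ be torsion-free and let $F\subset G\setminus\{1\}$ be finite and nonempty. A \emph{gauge along $F$} is an SFT $X$ on $G$, together with functions $u_c\colon G\to[0,1]\cap\Q$ for $c\in F$ that depend locally on the configuration, such that the following conditions hold.
\begin{itemize}
\item[(G1)] For each $x\in X$ there is a number $\theta$, called the \emph{value} of $x$, such that every $u_c$ has mean $\theta$ on every $c$-line.
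\item[(G2)] There is a constant $B$ such that, for each $\theta\in[0,1]$, some $x\in X$ makes every $u_c$ $B$-balanced of slope $\theta$ on every $c$-line.
\end{itemize}
A nontrivial torsion-free group is \emph{admissible} if it has a strongly aperiodic SFT and a gauge along every such $F$.
\end{definition}

\begin{thm}\label{main}
Let $G$ be the fundamental group of a finite connected graph of groups. Suppose that each vertex group is infinite cyclic or admissible, and that each edge group is nontrivial and pointable in the adjacent vertex groups. Then $G$ is infinite cyclic or admissible. In particular, if $G$ is not cyclic, it has a strongly aperiodic SFT.
\end{thm}

Subgroups of finite index are pointable by Lemma \ref{basic} below, so the existence theorem of \cite{abh} is a special case. Our proof does not use it.

\begin{corollary}[Aubrun, Bitar and Huriot-Tattegrain \cite{abh}]
Every non-cyclic generalized Baumslag--Solitar group has a strongly aperiodic SFT.
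\end{corollary}

\subsection*{Pointers and flows}
We begin with some elementary properties of pointers.

\begin{lemma}\label{basic}
\begin{enumerate}
\item Subgroups of finite index are pointable, and so is the trivial subgroup of $\Z$.
\item Conjugates of pointable subgroups are pointable.
\item If $K$ is pointable in $H$ and $H$ is pointable in $G$, then $K$ is pointable in $G$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $r_1K,\dots,r_nK$ be the left cosets of $K$. Require the marking to be constant on left cosets of $K$, and at most one of $gr_1,\dots,gr_n$ to be marked for each $g$. For the trivial subgroup of $\Z$, use the symbols $L,M,R$, allow only the consecutive pairs $LL$, $LM$, $MR$, $RR$, and mark the positions of $M$.

(2) Given a pointer for $K$, mark $gp$ whenever $g$ was marked. This gives a pointer for $p^{-1}Kp$.

(3) Let $X$ be a pointer for $K$ in $H$ and $Y$ a pointer for $H$ in $G$. In $X^G\times Y$, mark the elements that are marked in both layers.
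\end{proof}

Now let $G$ be an amalgamated product or an HNN extension with edge group $C$, and let $T$ be its Bass--Serre tree \cite{se}. We fix an edge $e$ with stabilizer $C$ and a set $W$ of one or two vertices representing the orbits of vertices. We write the endpoints of $e$ as $a_0w_0$ and $a_1w_1$, with $a_i\in G$ and $w_i\in W$, and call $ga_iw_i$ the $i$-th endpoint of $ge$. Put
$$C_i=a_i^{-1}Ca_i\leq G_{w_i}.$$
We identify the vertex $gw$ with the coset $gG_w$ and the edge $ge$ with the coset $gC$. The map $gC\mapsto ga_iC_i$ is then a bijection from the edges with a given $i$-th endpoint to the left cosets of $C_i$ contained in that endpoint.

A \emph{flow} on $T$ is an orientation of its edges in which each vertex is the tail of at most one edge. For example, one can direct all edges towards a vertex or towards an end. An interior vertex of a geodesic cannot be the tail of both adjacent edges. Therefore every flow has the following property.
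\begin{itemize}
\item[$(*)$] Every geodesic segment is the union of two directed paths, possibly trivial, that have the same terminal vertex.
\end{itemize}
The \emph{forward orbit} of a vertex is the maximal directed path starting at it. By $(*)$, any two forward orbits meet. In particular there is at most one \emph{sink}, that is, one vertex with no outgoing edge.

\begin{lemma}\label{flow}
Suppose that $C_i$ is pointable in $G_{w_i}$ for $i=0,1$. Then there is an SFT $\Phi$ on $G$ whose configurations locally determine flows on $T$, and in which every flow occurs. Moreover, the vertex groups are pointable in $G$.
\end{lemma}

\begin{proof}
Let $P_i$ be a pointer for $C_i$ in $G_{w_i}$, and take the layers $P_0^G$ and $P_1^G$. Require that, for each $g$, there is exactly one $i$ such that $ga_i$ is marked in $P_i^G$, and direct $ge$ away from its $i$-th endpoint. This direction depends only on $gC$. If $w_0=w_1$, we also give each vertex a label $i\in\{0,1\}$ and allow marks on that vertex only in the layer $P_i^G$. Each vertex then has at most one outgoing edge. Conversely, any flow is obtained by choosing, on each vertex, pointer configurations that mark its outgoing edge and nothing else.

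Let $w\in W$. Add to $\Phi$ a marking that is constant on the left cosets of $G_w$, and forbid edges to leave a marked vertex. A marked vertex is a sink, so there is at most one. Any flow can be left unmarked, and the flow towards $w$ allows us to mark $G_w$. Hence this is a pointer for $G_w$.
\end{proof}

\subsection*{Transporting real numbers along a flow}
We keep the notation above. In this subsection we assume that $T$ is unbounded, that $C\neq1$, that $C_i$ is pointable in $G_{w_i}$ for $i=0,1$, and that each vertex group is infinite cyclic or admissible. Fix $c\in C\setminus\{1\}$ and put $c_i=a_i^{-1}ca_i$. For each $w\in W$, fix a finite set $F_w\subset G_w\setminus\{1\}$ that contains $c_i$ whenever $w_i=w$.

If $G_w$ is not cyclic, let $X_w$ be a gauge along $F_w$. If $G_w=\gen z$, let $X_w$ be the set of all configurations $x\colon G_w\to\{0,1\}$, and put
\begin{equation}\label{blocks}
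u_{z^m}(g)=\frac1{|m|}\sum_{r=0}^{|m|-1}x(gz^r)\qquad(m\neq0).
\end{equation}
The average of $u_{z^m}$ over an interval of length $n$ of a $z^m$-line is the average of $x$ over an interval of length $|m|n$. Hence (G2) holds with $B=1$, as one sees by taking $x(z^r)=\lfloor(r+1)\theta\rfloor-\lfloor r\theta\rfloor$. Condition (G1) fails. However, if one of the functions $u_{z^m}$ has mean $\theta$ on one of its lines, then $x$ has mean $\theta$, and so all of them have mean $\theta$ on all their lines. In that case we say that $x$ has value $\theta$. Let $B$ be a constant that works in (G2) for every $X_w$.

A \emph{register} is a layer consisting of a configuration of $X_w^G$ for each $w\in W$. It places a configuration of $X_w$ on each vertex $gG_w$. The value of that configuration, when it exists, is the value of the register at the vertex.

Suppose that we are given a configuration of $\Phi$ and some numbered registers. If the edge $ge$ leaves its $i$-th endpoint, we put
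$$U_j(g)=u_{c_i}(ga_i),\qquad V_j(g)=u_{c_{1-i}}(ga_{1-i}),$$
where the right-hand sides are computed in the $j$-th register, at the tail and at the head of $ge$ respectively. Note that $gc^na_i=ga_ic_i^n$. Thus, along the line $g\gen c$, the function $U_j$ reads one line of the tail and $V_j$ reads one line of the head.

We define an SFT $X$ on $G$ with the following layers: a configuration of $\Phi$, two registers, a function $\eps\colon G\to\{0,1\}$ that is constant on left cosets of $C$, and two \emph{carries} $\kappa_1,\kappa_2$. We regard $\eps$ as a labelling of the edges of $T$. The rules are
\begin{align}
V_1(g)-U_1(g)&=\kappa_1(gc)-\kappa_1(g),\label{r1}\\
V_2(g)-U_2(g)-U_1(g)+\eps(g)&=\kappa_2(gc)-\kappa_2(g).\label{r2}
\end{align}
The SFT $X'$ is obtained from $X$ by adding a third register, a carry $\kappa_3$ and the rule
\begin{equation}\label{r3}
\big(1+2V_3(g)\big)-2\cdot3^{-\eps(g)}\big(1+2U_3(g)\big)=\kappa_3(gc)-\kappa_3(g).
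\end{equation}
The multipliers $2$ and $2/3$ are those of \cite{ka}. The three left-hand sides take finitely many rational values. The carries range over the finite set $\frac1N\Z\cap[-6B,6B]$, where $N$ is a common denominator of these values.

The next lemma is the main step in the proof of Theorem \ref{main}.

\begin{lemma}\label{transport}
\begin{enumerate}
\item For each $\theta\in[0,1]$, some configuration of $X$ has its first register $B$-balanced of slope $\theta$ at every vertex. Moreover, $X'$ is nonempty.
\item For each configuration of $X$ there is a number $\theta$ such that the first register has value $\theta$ at every vertex, and such that the labels $\eps_1,\dots,\eps_k$ of any directed path in $T$ satisfy
\begin{equation}\label{sum}
|\eps_1+\dots+\eps_k-k\theta|\leq1 .
\end{equation}
\item For each configuration of $X'$, this number is $\theta=\log_32$.
\end{enumerate}
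\end{lemma}

\begin{proof}
(1) Choose a flow. Since $T$ is a tree, there is an integer height function on the vertices that increases by $1$ along every directed edge. For $n\in\Z$ put
$$\beta_n=n\theta-\lfloor n\theta\rfloor,\qquad \gamma_n=\tfrac12(3^{\beta_n}-1).$$
Both numbers lie in $[0,1]$. Give each edge whose tail has height $n$ the label $\eps=\lfloor(n+1)\theta\rfloor-\lfloor n\theta\rfloor$, so that $\beta_{n+1}=\beta_n+\theta-\eps$. On each vertex of height $n$, fill the first two registers with $B$-balanced configurations of slopes $\theta$ and $\beta_n$. The sums of the left-hand sides of \eqref{r1} and \eqref{r2} over intervals of $c$-lines are then at most $3B$ in absolute value. We can therefore set the carries equal to $0$ at one point of each $c$-line and let the rules define them on the rest of the line.

For $X'$ take $\theta=\log_32$, and fill the third register with $B$-balanced configurations of slope $\gamma_n$. Now $1+2\gamma_{n+1}=2\cdot3^{-\eps}(1+2\gamma_n)$. So the sums of the left-hand side of \eqref{r3} are at most $6B$ in absolute value, and $\kappa_3$ is defined in the same way.

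We prove (2) and (3) together. Statements about the third register refer only to $X'$. Since $T$ is unbounded, $(*)$ shows that every flow has arbitrarily long directed paths.

\medskip\noindent\textbf{Case 1.} Some vertex group is not cyclic. There is only one orbit of edges, so every edge has an endpoint with non-cyclic stabilizer, and the registers have values there. The right-hand sides of the rules have mean $0$ on every $c$-line. Applying \eqref{r1}, then \eqref{r2} and \eqref{r3}, we see that the registers have values at the other endpoint too. If $\theta_j,\beta_j,\gamma_j$ denote the values at the $j$-th vertex of a directed path, where $0\leq j\leq k$, then
\begin{equation}\label{steps}
\begin{gathered}
\theta_j=\theta_{j-1},\qquad \beta_j=\beta_{j-1}+\theta_{j-1}-\eps_j,\\
1+2\gamma_j=2\cdot3^{-\eps_j}(1+2\gamma_{j-1}).
\end{gathered}
\end{equation}
So the first register has the same value $\theta$ everywhere. Adding up the second relations gives \eqref{sum}, because $\beta_0,\beta_k\in[0,1]$. Multiplying the third relations gives
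\begin{equation}\label{product}
\tfrac13\leq 2^k\,3^{-(\eps_1+\dots+\eps_k)}\leq3 .
\end{equation}

\medskip\noindent\textbf{Case 2.} All vertex groups are cyclic. Each vertex is now a line, and we have to show that the first register has a mean on it.

Consider an edge and a $c$-line $g\gen c$ contained in it. By \eqref{blocks}, each endpoint is partitioned into consecutive blocks of equal length, indexed by the points of $g\gen c$, and $U_j$ and $V_j$ are the averages over these blocks. An interval in one endpoint agrees with a union of consecutive blocks, up to boundedly many points. The blocks with the same indices form an interval of comparable length in the other endpoint. Repeating this, we can carry an interval of length $n$ along any fixed path of $T$.

Sum the rules over the indices of the blocks. The carries telescope, so the averages of the registers over the successive intervals satisfy \eqref{steps} across each edge, up to errors $O(1/n)$. The implied constants depend on the path but not on the position of the initial interval.

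Fix a vertex $v$ and an integer $k$. Choose a directed path with $k$ edges, and join $v$ to its initial vertex. Carry an interval $I$ of length $n$ from $v$ to this path and then along it. The first two relations in \eqref{steps} show that the average of the first register over $I$ is within $1/k+O(1/n)$ of $(\eps_1+\dots+\eps_k)/k$. The latter number does not depend on $I$, and $k$ is arbitrary. Hence the first register has a value at $v$. By \eqref{r1}, this value $\theta$ does not depend on $v$. Finally, carrying intervals along an arbitrary directed path and letting $n\to\infty$ gives \eqref{sum} and \eqref{product}.

\medskip
In both cases, \eqref{sum} and \eqref{product} give $k\,|\theta-\log_32|\leq2$ for all $k$. This proves (3).
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The group $G$ can be built from its vertex groups by adding the edges one at a time. By Lemma \ref{flow} and Lemma \ref{basic}(3), each original vertex group stays pointable in the intermediate group that contains it, and hence so do the remaining edge groups. It is therefore enough to treat one edge. If $T$ is bounded, then $G$ equals a vertex group and there is nothing to prove. So we are in the setting of Lemma \ref{transport}. The group $G$ is torsion-free because its vertex groups are.

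We first construct a gauge along a finite set $F\subset G\setminus\{1\}$. For each $f\in F$ that fixes a vertex, choose $p_f\in G$ such that $f'=p_f^{-1}fp_f$ lies in some $G_w$ with $w\in W$, and include $f'$ in $F_w$. Let $X$ be the SFT built from these sets. For such an $f$, define
$$u_f(g)=u_{f'}(gp_f),$$
computed in the first register. Since $gf^np_f=gp_ff'^n$, this function reads an $f'$-line inside a vertex.

Every other $f\in F$ translates an axis in $T$ by some length $\ell\geq1$. Let $p_1e,\dots,p_\ell e$ be consecutive edges of the axis, and define
$$u_f(g)=\frac1\ell\sum_{j=1}^{\ell}\eps(gp_j).$$
The sum of $u_f$ over an interval of length $n$ is $1/\ell$ times the sum of $\eps$ over a geodesic segment with $n\ell$ edges. By $(*)$ and \eqref{sum}, the function $u_f$ is $2$-balanced of slope $\theta$ on every $f$-line, in every configuration. Conditions (G1) and (G2) now follow from parts (2) and (1) of Lemma \ref{transport} respectively.

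We now construct a strongly aperiodic SFT. Start with $X'$. For each $w\in W$ with $G_w$ non-cyclic, add an independent layer $Y_w^G$, where $Y_w$ is a strongly aperiodic SFT on $G_w$. Suppose that some configuration has a period $g$. By Lemma \ref{transport}(3), the number $\theta$ of this configuration is irrational.

Because of the layers $Y_w^G$, the element $g$ does not fix a vertex with non-cyclic stabilizer. If $g$ fixes a vertex with cyclic stabilizer, then the first register on that vertex is a periodic sequence of zeros and ones. Its mean $\theta$ is then rational, which is impossible.

Hence $g$ translates an axis, and it preserves the flow and the labels $\eps$. By $(*)$ the direction of the flow changes at most once along the axis, so by periodicity it never changes. The axis is thus a directed line along which $\eps$ is periodic. Now \eqref{sum} shows that $\theta$ is rational, a contradiction.
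\end{proof}

Some condition on the edge groups is needed, as the following example shows.

\begin{example}
Let $L$ be free of rank two. By Theorem \ref{main} and Lemma \ref{basic}(1), the group $\Z^2$ is admissible, and so is $\Z\times L$, which is a graph of groups with one vertex group $\Z$ and two loops. A pointer for the trivial subgroup of $\Z$, made constant on the cosets of $L$, is a pointer for $L$ in $\Z\times L$. Hence
$$L\times L=(\Z\times L)*_L(\Z\times L)$$
is admissible. Let $M\leq L\times L$ be a finitely generated subgroup with unsolvable membership problem \cite{mi}. The HNN extension of $L\times L$ whose stable letter centralizes $M$ is finitely presented and has unsolvable word problem. By \cite{j1}, it has no strongly aperiodic SFT.
\end{example}

\section{Applications to hierarchies of groups}

To iterate Theorem \ref{main} we need pointers for subgroups that do not lie in a vertex group. For cyclic subgroups they are provided by the next lemma.

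\begin{lemma}\label{cyclic}
Let $G$ be an amalgamated product or an HNN extension as in Lemma \ref{flow}. If all cyclic subgroups of the vertex groups, including the trivial one, are pointable in those groups, then all cyclic subgroups of $G$ are pointable in $G$.
\end{lemma}

\begin{proof}
If $f\in G$ fixes a vertex, then $\gen f$ is pointable by Lemmas \ref{basic} and \ref{flow}. Otherwise $f$ translates an axis by some length $\ell\geq1$. After conjugating, we may assume that the axis contains a vertex $w\in W$.

We use three layers. The first is $\Phi$. The second gives each vertex a \emph{phase} in $\Z/\ell\Z$, which must increase by $1$ along every directed edge. The third is $P^G$, where $P$ is a pointer for the trivial subgroup of $G_w$. Its marked set $Y$ has at most one element in each left coset of $G_w$. We impose the following local rules for each $y\in Y$:
\begin{itemize}
\item $yf$ and $yf^{-1}$ belong to $Y$;
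\item the vertex $yw$ has phase $0$;
\item the geodesic from $yw$ to $yfw$ is a directed path.
\end{itemize}

Let $y,y'\in Y$. The forward orbit of $yw$ is a ray, and its vertices of phase $0$ are exactly the vertices $yf^nw$ with $n\geq0$. The same holds for $y'$. The two rays meet and then coincide, so $yf^nw=y'f^mw$ for some $n,m\geq 0$. The elements $yf^n$ and $y'f^m$ are marked and lie in the same coset of $G_w$, so they are equal. Thus $Y$ is empty or a left coset of $\gen f$.

To realize $Y=\gen f$, take the flow towards the attracting end of $f$, and let the phase be the height modulo $\ell$, with $w$ at height $0$. The same flow and phases are compatible with $Y=\emptyset$.
\end{proof}

\begin{thm}\label{hierarchy}
Every non-cyclic group in $\mathcal H$ has a strongly aperiodic SFT.
\end{thm}

\begin{proof}
We show by induction on the number of splittings that every $G\in\mathcal H$ has two properties: it is infinite cyclic or admissible, and all its cyclic subgroups are pointable. For $G=\Z$ this is Lemma \ref{basic}(1). In the inductive step the edge group is infinite cyclic, so it is pointable in the vertex groups. Theorem \ref{main} then gives the first property and Lemma \ref{cyclic} gives the second.
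\end{proof}

\begin{corollary}\label{bg}
The Baumslag--Gersten group has a strongly aperiodic SFT.
\end{corollary}

\begin{proof}
The group $BS(1,2)=\gen{a,b\mid bab^{-1}=a^2}$ is an HNN extension of $\Z$ over an infinite cyclic subgroup. The group $BG$ is the HNN extension of $BS(1,2)$ given by $tat^{-1}=b$. Hence $BG\in\mathcal H$.
\end{proof}

\begin{example}\label{onerelator}
Suppose that $H=\gen{a,b\mid r(a,b)}$ is a non-cyclic group in $\mathcal H$. It is torsion-free, so $a$ and $b$ have infinite order. Therefore
$$\gen{a,t\mid r(a,tat^{-1})}$$
is an HNN extension of $H$ over $\Z$, and it again lies in $\mathcal H$. One can start from any Baumslag--Solitar or nontrivial torus knot relator, and alternate this substitution with arbitrary automorphisms of the free group of rank two. Every one-relator group obtained in this way has a strongly aperiodic SFT.
\end{example}

\subsection*{Graphs of free abelian groups}
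The next result allows vertex and edge groups of arbitrary ranks. It covers all tubular groups, that is, graphs of copies of $\Z^2$ with infinite cyclic edge groups, such as those of Brady and Bridson \cite{bb}.

\begin{corollary}\label{abelian}
Let $G\neq 1$ be the fundamental group of a finite connected graph of finitely generated free abelian groups. Then $G$ has a strongly aperiodic SFT if and only if it is one-ended.
\end{corollary}

\begin{proof}
The group $G$ is infinite. If it is not one-ended, it has no strongly aperiodic SFT by \cite{co}. Suppose that it is one-ended. An edge with trivial group must then separate the graph, and one of the two sides must have trivial fundamental group. After deleting such edges together with those sides, we may assume that all edge groups are nontrivial.

The group $\Z^{n+1}$ is an HNN extension of $\Z^n$ over the whole of $\Z^n$. By Theorem \ref{main} and induction, $\Z^n$ is admissible for $n\geq2$. By Lemmas \ref{basic} and \ref{flow}, every direct summand of $\Z^n$ is pointable. Every subgroup has finite index in a direct summand, so it is pointable too. Theorem \ref{main} now applies to $G$.
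\end{proof}

\subsection*{Higman's group}
We end with the group
$$H=\gen{a,b,c,d\mid bab^{-1}=a^2,\ cbc^{-1}=b^2,\ dcd^{-1}=c^2,\ ada^{-1}=d^2},$$
which is infinite and has no nontrivial finite quotients \cite{hi}. We need a pair of pointers in $BS(1,2)$ whose marked cosets are forced to meet.

\begin{lemma}\label{linked}
There is an SFT on $\gen{z,s\mid szs^{-1}=z^2}$ with two markings, whose pairs of marked sets are exactly the pairs $(Z,S)$ of the following form: $Z$ is empty or a left coset of $\gen z$, $S$ is empty or a left coset of $\gen s$, and $Z\cap S\neq\emptyset$ if both are nonempty.
\end{lemma}

\begin{proof}
The vertices of the Bass--Serre tree are the cosets of $\gen z$. For $Z$ we use the pointer constructed in Lemma \ref{flow}. It comes with a flow, and $Z$ is the sink of this flow when $Z\neq\emptyset$. For $S$ we use a pointer given by Lemma \ref{cyclic}. We add one rule: if $g\in S$ and $g\notin Z$, then the edge from $g\gen z$ to $gs\gen z$ or the edge from $g\gen z$ to $gs^{-1}\gen z$ is outgoing.

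If $S\neq\emptyset$, the vertices that meet $S$ form a line in the tree. By the rule, a forward orbit that starts on this line stays on it. If also $Z\neq\emptyset$, every forward orbit ends at $Z$, so $Z$ meets $S$.

Conversely, let $(Z,S)$ be a pair as in the statement. If $Z\neq\emptyset$, use the flow towards $Z$. If $Z=\emptyset$ and $S\neq\emptyset$, use the flow towards an end of the line determined by $S$. If both are empty, use any flow.
\end{proof}

\begin{thm}\label{higman}
Higman's group has a strongly aperiodic SFT.
\end{thm}

\begin{proof}
Let $A=\gen{a,b}$ and $A'=\gen{b,c}$ be the copies of $BS(1,2)$ given by the first two relations, and put $E=A*_{\gen b}A'$. We have $\gen a\cap\gen b=1$ in $A$ and $\gen c\cap\gen b=1$ in $A'$. By the normal form theorem, the subgroup $K=\gen{a,c}$ of $E$ is free of rank two, with $K\cap A=\gen a$ and $K\cap A'=\gen c$. The group $H$ is an amalgamated product of two copies of $E$ along $K$ (see \cite[Section I.1.4]{se}). Since $E$ is a non-cyclic group in $\mathcal H$, it is admissible by the proof of Theorem \ref{hierarchy}. By Theorem \ref{main}, it only remains to show that $K$ is pointable in $E$.

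Place the SFT of Lemma \ref{linked} on every coset of $A$ and on every coset of $A'$. Use the markings of cosets of $\gen b$ as the pointers in the construction of $\Phi$ for the splitting of $E$. They then determine a flow on its tree. Require that the set $Y$ marked by cosets of $\gen a$ coincides with the set marked by cosets of $\gen c$. Then $Y$ is a union of left cosets of $K$, and each vertex meets at most one of these cosets.

Let $y\in Y$, and let $v$ be a vertex that meets $yK$. If $v$ has an outgoing edge, then by Lemma \ref{linked} this edge contains a point of $Y\cap v$. That point lies in $yK$, so the head of the edge also meets $yK$. Hence every vertex in the forward orbit of $v$ meets $yK$. Since any two forward orbits meet, $Y$ contains at most one coset of $K$.

The case $Y=\emptyset$ clearly occurs. To realize $Y=K$, take the flow towards the vertex $A$. The edges $k\gen b$ with $k\in K$ form a subtree, which contains $A$ and all other vertices that meet $K$. Each such vertex meets $K$ in a single coset of $\gen a$ or of $\gen c$. Its outgoing edge, if it has one, lies in the subtree and therefore meets that coset. So Lemma \ref{linked} provides the required configuration on every vertex.
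\end{proof}

\end{document}
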